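\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tn}{\tau_n}
\newcommand{\tno}{\tau_n^-}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
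\newtheorem{remark}{Remark}

\begin{document}

\title[Global dimensions and $n$-cluster tilting]{Global dimensions of algebras with $n$-cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
We prove that for all positive integers $n\leq d$ some representation-directed algebra of global dimension $d$ has an $n$-cluster tilting subcategory. This settles an existence problem of Vaso, which had remained open for $n$ even and $n<d<2n$. For even $n$ we also determine which global dimensions are attained by acyclic Nakayama algebras: the odd numbers below $2n$ are the only exceptions.
\end{abstract}

\section{Introduction}

Iyama's higher-dimensional Auslander-Reiten theory \cite{Iya} takes place inside an \textit{$n$-cluster tilting subcategory} of the module category of a finite-dimensional algebra $\La$. Few algebras have such a subcategory, and it is a basic problem to find out what its existence says about $\La$. The first invariant to consider is the global dimension $d$. If $\La$ is not semisimple, then $d\geq n$. The case $d=n$ is that of the \textit{$n$-representation-finite} algebras of \cite{IO}, and examples where $d$ is a multiple of $n$ are given in \cite{Jas} and \cite{JK}.

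The first examples where $n$ does not divide $d$ are due to Vaso \cite{Vas19}. He went on to ask in \cite{Vas21} whether every pair $n\leq d$ occurs. Using representation-directed algebras, he showed that this is so when $n$ is odd and when $d\geq 2n$. For $n$ even and $n<d<2n$ he obtained only one parity of $d$. In this paper we answer his question in full.

Our tool is the main theorem of \cite{Vas19}. It says that over a representation-directed algebra, a subcategory containing the projective modules is $n$-cluster tilting as soon as the $n$-Auslander-Reiten translations $\tn$ and $\tno$ are inverse bijections on it and the syzygies and cosyzygies of order less than $n$ stay indecomposable. Nothing is asked of the later syzygies. We exploit this by making a projective resolution run on for a prescribed number of steps after its $\tn$-orbit has stopped.

Let $A$ be a connected representation-directed algebra which is not semisimple, and let $u\geq 1$. We call $A$ \textit{$u$-stretchable} if $\add(A\oplus DA)$ is a $u$-cluster tilting subcategory and, for every indecomposable nonprojective injective module $I$, exactly one of $I$ and $\tau_uI$ is simple. We write $A[p,q]$ for the algebra obtained by attaching a path of length $p$ to every source and a path of length $q$ to every sink of the quiver of $A$, where all new compositions of two arrows are zero (Definition \ref{tails}).

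\begin{mainthm}{1}
Let $A$ be $u$-stretchable and let $p,q\geq 0$. Then $A[p,q]$ is representation-directed and the following hold.
\begin{itemize}
\item[(a)] For $n\geq u$, the algebra $A[p,q]$ has an $n$-cluster tilting subcategory if and only if $p\equiv q\equiv -u \pmod n$.
\item[(b)] If $\gldim A=u$ and $\om^uS$ has a simple direct summand for some simple injective $A$-module $S$, then $\gldim A[p,q]=p+u+q$.
\end{itemize}
\end{mainthm}

Taking $p=q=n-u$ gives global dimension $2n-u$. It is therefore enough to find a suitable algebra $A$ for each $u$, and we do so with truncations of the repetitive algebra of a quiver of type $A_{u+2}$. This leads to our main result.

\begin{mainthm}{2}
Let $1\leq n\leq d<\infty$. Over every field there is a connected representation-directed algebra $\La$ with $\rad^3\La=0$ which has global dimension $d$ and an $n$-cluster tilting subcategory.
\end{mainthm}

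\begin{remark}
Two comments on the relation to earlier work are in order.
\begin{itemize}
\item[(a)] Attaching the paths is the simplest case of the gluing of \cite{Vas21}, and it amounts to creating nodes in the sense of \cite{MV}. What is new in Theorem 1 is that the gluing turns a $u$-cluster tilting subcategory into an $n$-cluster tilting subcategory with $n>u$. We claim no novelty for the algebras $A$ themselves. Their syzygies belong to the theory of \cite{BBK}, and the connection between truncated repetitive algebras and cluster tilting is developed in \cite{CIM}. We prove directly what we need about them. For $u=1$ our algebras have radical square zero, and so they fall under the classification in \cite{Vas23}.
\item[(b)] For $n$ even and $n<d<2n$, the abstract of \cite{Vas21} names the odd values of $d$ as the known ones. In view of Theorem 3 below we believe that the even values are meant. Nothing here depends on this, since the proof of Theorem 2 treats both parities at once.
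\end{itemize}
\end{remark}

The natural place to look for examples is among acyclic Nakayama algebras, as in \cite{Jas}, \cite{Vas19} and \cite{Vas21}. Our last result shows that this class is too small to answer the question, and says exactly what it misses when $n$ is even.

\begin{mainthm}{3}
Let $n$ be even and $d\geq 1$. The following are equivalent.
\begin{itemize}
\item[(i)] Some acyclic Nakayama algebra of global dimension $d$ has an $n$-cluster tilting subcategory.
\item[(ii)] $d\geq n$, and $d$ is even or $d>2n$.
\end{itemize}
If $\La$ is as in \textup{(i)} and $d<2n$, then its $n$-cluster tilting subcategory is $\add(\La\oplus D\La)$.
\end{mainthm}

The new part of Theorem 3 is the implication from (i) to (ii). In the case $d=n$, its last assertion is contained in Theorem 3 of \cite{Vas19}. The examples proving the converse are, up to the choice of parameters, the ones we recall from Part IV of \cite{Vas21}, and we verify them for completeness.

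\section{Preliminaries}

We fix a field $K$. Algebras are finite-dimensional bound quiver algebras over $K$, modules are finitely generated right modules, and $D=\Hom_K(-,K)$. Arrows are composed from left to right. We write $S(v)$, $P(v)$ and $I(v)$ for the simple, indecomposable projective and indecomposable injective module at a vertex $v$. Thus $S(v)$ is injective when $v$ is a source and projective when $v$ is a sink. Subcategories are full and closed under finite direct sums and summands. Our references for standard facts are \cite{ARS} and \cite{ASS}.

We denote syzygies and cosyzygies by $\om$ and $\om^-$, and we put $\tn=\tau\om^{n-1}$ and $\tno=\tau^-\om^{-(n-1)}$. A functorially finite subcategory $\cC\subseteq\md\La$ is \textit{$n$-cluster tilting} if
\begin{align*}
\cC&=\{X\mid \Ext^i_\La(\cC,X)=0\text{ for }0<i<n\}\\
&=\{X\mid \Ext^i_\La(X,\cC)=0\text{ for }0<i<n\}.
\end{align*}
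Such a subcategory contains $\La$ and $D\La$. The algebra $\La$ is \textit{representation-directed} if there is no cycle of nonzero nonisomorphisms between indecomposable $\La$-modules. Its quiver then has no oriented cycles.

For a subcategory $\cC$, let $\cC_P$ be the set of isomorphism classes of its indecomposable nonprojective modules, and $\cC_I$ that of its indecomposable noninjective modules. Everything below rests on the next result.

\begin{proposition}[\cite{Vas19}, Theorem 1 and Remark 1(b)]
\label{criterion}
Let $\La$ be representation-directed. A subcategory $\cC\subseteq\md\La$ is $n$-cluster tilting if and only if
\begin{itemize}
\item[(1)] $\cC$ contains $\La$,
\item[(2)] $\tn\colon\cC_P\to\cC_I$ and $\tno\colon\cC_I\to\cC_P$ are well defined and inverse to each other,
\item[(3)] for $X\in\cC_P$, the modules $\om X,\dots,\om^{n-1}X$ are indecomposable,
\item[(4)] for $X\in\cC_I$, the modules $\om^-X,\dots,\om^{-(n-1)}X$ are indecomposable.
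\end{itemize}
In that case every indecomposable module in $\cC$ has the form $\tn^jI$, with $j\geq 0$ and $I$ indecomposable injective.
\end{proposition}

For $n=1$ this expresses the familiar fact that every $\tau$-orbit over a representation-directed algebra runs from an injective to a projective module. We also need three facts about almost split sequences.

\begin{lemma}
\label{standard}
Let $\La$ be an algebra.
\begin{itemize}
\item[(a)] If $E$ is indecomposable projective-injective of length two, then the sequence $0\to\soc E\to E\to E/\soc E\to 0$ is almost split.
\item[(b)] If $S$ is simple, projective and noninjective, then $\om\tau^-S\cong S$.
\item[(c)] If $M$ is indecomposable and $\pd M=1$, then $\tau M\cong D\Ext^1_\La(M,\La)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is a case of \cite[IV.3.11]{ASS}. By \cite[IV.3.9]{ASS}, the almost split sequence starting at $S$ has projective middle term. This term is then the projective cover of $\tau^-S$, which gives (b). Part (c) is immediate from the definition of the transpose.
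\end{proof}

\section{Stretching cluster tilting subcategories}

\subsection{Preparation}

In this subsection $A=KQ/R$ is any connected representation-directed algebra which is not semisimple. Then $Q$ has sources and sinks, and no vertex is both.

\begin{definition}
\label{tails}
Let $p,q\geq 0$. For every source $v$ and every sink $w$ of $Q$, add to $Q$ new paths
\[
v_{-p}\to\cdots\to v_{-1}\to v_0=v\qquad\text{and}\qquad w=w_0\to w_1\to\cdots\to w_q.
\]
We denote by $A[p,q]$ the path algebra of the enlarged quiver modulo $R$ and all paths of length two which contain a new arrow.
\end{definition}

Put $\La=A[p,q]$. Since $A$ is a quotient of $\La$, we regard $\md A$ as a subcategory of $\md\La$. Note that $\La^{\mathrm{op}}=A^{\mathrm{op}}[q,p]$, so each statement below has a dual. The letter $v$ always denotes a source of $Q$, and $w$ a sink of $Q$.

\begin{lemma}
\label{glue}
The following hold for $\La=A[p,q]$.
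\begin{itemize}
\item[(a)] $\La$ is representation-directed.
\item[(b)] The indecomposable nonprojective injective $\La$-modules are the modules $S(v_{-p})$ and the nonsimple indecomposable nonprojective injective $A$-modules.
\item[(c)] If $M$ is an indecomposable nonprojective $A$-module, then $\om_\La M\cong\om_AM$ and $\tau_\La M\cong\tau_AM$.
\item[(d)] If $i\to j$ is a new arrow, then $\om_\La S(i)\cong S(j)\cong\tau_\La S(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha\colon i\to j$ be a new arrow. It is the only arrow starting at $i$ and the only arrow ending at $j$, and every path of length two containing it is zero. Hence $E_\alpha:=P(i)\cong I(j)$ has length two, and (d) follows from Lemma \ref{standard}(a). If $\alpha$ acts nontrivially on a module, then $E_\alpha$ embeds into that module and splits off. The indecomposable $\La$-modules are therefore the indecomposable $A$-modules, the modules $E_\alpha$, and the simple modules at the new vertices.

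(a) Give height $0$ to the $A$-modules. For $k\geq 1$, give height $2k$ to $S(v_{-k})$ and height $2k-1$ to the module of the arrow $v_{-k}\to v_{-k+1}$. Give height $-2k$ to $S(w_k)$ and height $-(2k-1)$ to the module of the arrow $w_{k-1}\to w_k$. Suppose that $\Hom_\La(M,M')\neq 0$. Then the top of $M$ meets the support of $M'$, and the socle of $M'$ meets the support of $M$. It follows that a nonzero nonisomorphism between indecomposable modules strictly increases the height, unless both are $A$-modules. So a cycle in $\md\La$ would be a cycle in $\md A$.

(b) If $z\in Q_0$ is not a source, then $I_\La(z)=I_A(z)$. If $z\in Q_0$ is not a sink, then $P_\La(z)=P_A(z)$. So a nonsimple indecomposable $A$-module is injective, or projective, over $\La$ exactly when it is so over $A$. The other indecomposable injective $\La$-modules are the $E_\alpha$ and the nonprojective modules $S(v_{-p})$.

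(c) No sink of $Q$ occurs in the top of $M$, since $M$ has no simple projective summand over $A$. Thus $M$ has the same projective cover over $A$ and over $\La$. Now let $0\to\tau_AM\to E\to M\to 0$ be almost split in $\md A$, and let $X\to M$ be a nonisomorphism with $X$ an indecomposable $\La$-module. It factors through $E$ if $X$ is an $A$-module, and also if $X=E_\alpha$, which is projective. If $X$ is simple at a new vertex, the map is zero. Hence the sequence is almost split in $\md\La$.
\end{proof}

Assume from now on that $A$ is $u$-stretchable. For $\cC=\add(A\oplus DA)$, the set $\cC_P$ consists of the nonprojective injective modules and $\cC_I$ of the noninjective projective modules. By Proposition \ref{criterion}, the translation $\tau_u^A$ of $A$ therefore induces two bijections between sets of indecomposable $A$-modules:
\begin{equation}
\label{bijections}
\begin{aligned}
\{\text{simple injective}\}&\longrightarrow\{\text{nonsimple noninjective projective}\},\\
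\{\text{nonsimple nonprojective injective}\}&\longrightarrow\{\text{simple projective}\}.
\end{aligned}
\end{equation}
Their inverses are induced by $\tau_u^-$. In particular $A^{\mathrm{op}}$ is $u$-stretchable too.

\begin{lemma}
\label{translate}
Let $n\geq u$ and $r=n-u$. The translation $\tn$ of $\La$ satisfies the following.
\begin{itemize}
\item[(a)] $\tn S(v_{-k})\cong S(v_{-k+n})$ for $n\leq k\leq p$.
\item[(b)] $\tn S(v_{-r})\cong\tau_u^AS(v)$ if $r\leq p$.
\item[(c)] Let $I$ be the indecomposable injective $A$-module with $\tau_u^AI\cong S(w)$. Then $\tn I\cong S(w_r)$ if $r\leq q$, and $\tn I=0$ otherwise.
\item[(d)] $\tn S(w_k)\cong S(w_{k+n})$ if $k+n\leq q$, and $\tn S(w_k)=0$ otherwise.
\end{itemize}
If $X$ is one of these modules and $\tn X\neq 0$, then $\om^iX$ is indecomposable for $0<i<n$.
\end{lemma}

\begin{proof}
Parts (a) and (d) follow from Lemma \ref{glue}(d).

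Let $J$ be an indecomposable nonprojective injective $A$-module. By Proposition \ref{criterion}, the modules $\om_A^iJ$ with $0\leq i<u$ are indecomposable, and they are nonprojective because $\tau_u^AJ\neq 0$. Lemma \ref{glue}(c) gives
\begin{equation}
\label{same}
\om_\La^iJ\cong\om_A^iJ\quad(0\leq i\leq u)\qquad\text{and}\qquad\tau_\La\om_\La^{u-1}J\cong\tau_u^AJ.
\end{equation}
Since $\om_\La^rS(v_{-r})\cong S(v)$ and $n-1=r+(u-1)$, we obtain (b).

For $r=0$, part (c) is (\ref{same}). In general $\om_A^{u-1}I\cong\tau_A^-S(w)$, so $\om_\La^uI\cong S(w)$ by Lemma \ref{standard}(b). Hence $\om_\La^{u+k}I\cong S(w_k)$ for $0\leq k\leq q$. If $1\leq r\leq q$, then $\tn I\cong\tau_\La S(w_{r-1})\cong S(w_r)$. If $r>q$, then $\om_\La^{n-1}I$ is projective or zero. In every case with $\tn X\neq 0$ we have listed the syzygies $\om^iX$ for $i<n$, and they are indecomposable.
\end{proof}

\subsection{Proof of Theorem 1}

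We can now prove the first result of the introduction.

\begin{mainthm}{1}
Let $A$ be $u$-stretchable and let $p,q\geq 0$. Then $A[p,q]$ is representation-directed and the following hold.
\begin{itemize}
\item[(a)] For $n\geq u$, the algebra $A[p,q]$ has an $n$-cluster tilting subcategory if and only if $p\equiv q\equiv -u \pmod n$.
\item[(b)] If $\gldim A=u$ and $\om^uS$ has a simple direct summand for some simple injective $A$-module $S$, then $\gldim A[p,q]=p+u+q$.
\end{itemize}
\end{mainthm}

\begin{proof}
The algebra $\La=A[p,q]$ is representation-directed by Lemma \ref{glue}(a).

(a) Put $r=n-u$. Suppose first that $\La$ has an $n$-cluster tilting subcategory. Choose a sink $w$ and let $I$ be as in Lemma \ref{translate}(c). It is a nonprojective injective $\La$-module. By Proposition \ref{criterion}(2), the last nonzero term of $I,\tn I,\tn^2I,\dots$ is projective. The nonzero terms after $I$ are the $S(w_k)$ with $k\equiv r\pmod n$, and $S(w_k)$ is projective only for $k=q$. Thus $q\equiv r$. The same argument for $\La^{\mathrm{op}}$ gives $p\equiv r$.

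Conversely, suppose that $p\equiv q\equiv r\pmod n$. As $0\leq r<n$, we have $p,q\geq r$. Let $\cC$ be the additive closure of $\La$, $D\La$ and all the modules $S(v_{-k})$ and $S(w_k)$ with $k\equiv r\pmod n$. By Lemma \ref{glue}(b) and its dual, the indecomposable modules of $\cC$ which are not projective-injective form the sequences
\begin{gather*}
S(v_{-p}),\ S(v_{-p+n}),\ \dots,\ S(v_{-r}),\ \tau_u^AS(v),\\
I,\ S(w_r),\ S(w_{r+n}),\ \dots,\ S(w_q).
\end{gather*}
There is one sequence for each source $v$, and one for each sink $w$, where $\tau_u^AI\cong S(w)$. By (\ref{bijections}) each of the modules in question appears exactly once. In each sequence only the first term is injective and only the last term is projective.

Lemma \ref{translate} shows that $\tn$ sends every term but the last to its successor, and that condition (3) of Proposition \ref{criterion} holds. Its dual shows that $\tno$ sends every term but the first to its predecessor, and that condition (4) holds. Hence $\cC$ is $n$-cluster tilting.

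(b) We have $\pd_\La S(w_k)=q-k$. An indecomposable projective $A$-module is either projective over $\La$ or of the form $S(w)$, so it has projective dimension at most $q$ over $\La$. Therefore $\pd_\La M\leq u+q$ for all $A$-modules $M$, and $\pd_\La S(v_{-k})\leq k+u+q$. This bounds the projective dimension of every simple $\La$-module by $p+u+q$.

Now let $S=S(v)$ be as in the statement. The $A$-module $\om_A^uS$ is projective, so its simple summand is some $S(w)$. By (\ref{same}) we have $\om_\La^{p+u}S(v_{-p})\cong\om_A^uS$. Hence $\om_\La^{p+u+q}S(v_{-p})$ has the summand $S(w_q)$ and is nonzero.
\end{proof}

\section{Algebras of prescribed global dimension}

\subsection{Motivation}

Theorem 1 reduces our problem to finding, for each $u\geq 1$, a $u$-stretchable algebra satisfying the hypothesis of part (b). For even $u$ a Nakayama algebra will do, as we shall see in Section 5. For $u=1$ one can take the path algebra of $\bullet\to\bullet\leftarrow\bullet$. The algebras below extend this last example to every $u$.

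Fix $u\geq 1$ and $\epsilon\in\{0,1\}$. Put $N=u+2$ and $\bar x=N+1-x$. We say that an integer $x$ has \textit{type $i$} if $x+i\equiv\epsilon\pmod 2$.

\begin{definition}
Consider the quiver whose vertices are the pairs $(x,i)$ with $1\leq x\leq N$, $0\leq i\leq u$ and $x$ of type $i$, and which has an arrow $(x,i)\to(y,i+1)$ whenever $|x-y|=1$. We call $i$ the \textit{level} of $(x,i)$. Let $Z=Z_u^\epsilon$ be its path algebra modulo the following relations: the path from $(x,i)$ to $(x\pm2,i+2)$ is zero, and for $1<x<N$ the two paths from $(x,i)$ to $(x,i+2)$ are equal.
\end{definition}

The quiver is connected. Its sources are the vertices of level $0$ and its sinks are those of level $u$. The map $(x,i)\mapsto(x,u-i)$ identifies $Z^{\mathrm{op}}$ with $Z_u^{\epsilon'}$, where $\epsilon'\equiv\epsilon+u$. Since we allow both values of $\epsilon$, we may argue by duality.

\subsection{Computations}

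For $0\leq i<u$, the full subquiver on the levels $i$ and $i+1$ has type $A_N$ with alternating orientation. Let $H_i$ be its path algebra, which is a quotient of $Z$. The indecomposable $H_i$-modules are the interval modules $W_i(J)$, where $J$ is an interval of integers in $[1,N]$. The module $W_i(J)$ has one composition factor for each $x\in J$. This factor lies at level $i$ if $x$ has type $i$, and at level $i+1$ otherwise.

\begin{lemma}
\label{modules}
The following hold for $Z$.
\begin{itemize}
\item[(a)] $\rad^3Z=0$, and $P(x,i)\cong I(x,i+2)$ for $i\leq u-2$.
\item[(b)] Every other indecomposable $Z$-module is of the form $W_i(J)$.
\item[(c)] $Z$ is representation-directed and $\gldim Z\leq u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A nonzero path of length three would have first coordinates $x,y,x,y$. As $N\geq 3$, one of $x$ and $y$ lies strictly between $1$ and $N$. Applying the commutativity relation there produces a path containing a zero relation. So $\rad^3Z=0$. For $i\leq u-2$, the module $P(x,i)$ has one composition factor at each of the vertices $(x,i)$, $(x\pm1,i+1)$ and $(x,i+2)$ that exists. Its socle is $S(x,i+2)$ and it has the same length as $I(x,i+2)$, so the two modules are isomorphic.

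(b) Let $M$ be indecomposable. If $M\rad^2Z\neq 0$, then some map $P(x,i)\to M$ with $i\leq u-2$ is nonzero on the socle. It is then a split monomorphism. Otherwise, choose at each vertex a complement to $\rad M$. The complements at level $i$ and the part of $\rad M$ at level $i+1$ span a submodule, and $M$ is the direct sum of these submodules. So $M$ is a module over some $H_i$.

(c) By (b), the top of an indecomposable module $M$ lies in a single level $t(M)$, and its socle lies in a single level $s(M)$. If $\Hom_Z(M,M')\neq 0$, then $t(M')\leq t(M)$ and $s(M')\leq s(M)$. Hence $t$ and $s$ are constant along a cycle of nonzero nonisomorphisms. If $s-t=2$, the cycle consists of modules $P(x,t)$, between which there are no nonzero nonisomorphisms. If $s-t\leq 1$, the cycle lies in some $\md H_i$, which is impossible for a Dynkin quiver. Finally, $\gldim Z\leq u$ because the quiver has no path of length greater than $u$.
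\end{proof}

Let $J=[a,b]\subseteq[1,N]$ contain an integer of type $i$. Define $\mu_iJ=[a',b']$ by
\[
a'=\begin{cases}\max(a-1,1)&\text{if $a$ has type $i$,}\\ a+1&\text{otherwise,}\end{cases}
\qquad
b'=\begin{cases}\min(b+1,N)&\text{if $b$ has type $i$,}\\ b-1&\text{otherwise.}\end{cases}
\]
This single operation describes both $\om$ and $\tau$.

\begin{lemma}
\label{omegatau}
Let $J$ contain an integer of type $i$.
\begin{itemize}
\item[(a)] If $i\leq u-2$, then $\om W_i(J)\cong W_{i+1}(\mu_iJ)$.
\item[(b)] If $i=u-1$ and $\mu_{u-1}J$ contains an integer of type $u$, then $W_{u-1}(J)$ has projective dimension $1$ and $\tau W_{u-1}(J)\cong W_{u-1}(\mu_u\mu_{u-1}J)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z_1<\dots<z_s$ be the integers of type $i$ in $J=[a,b]$. The projective cover of $W_i(J)$ is $\bigoplus_jP(z_j,i)$. Its kernel contains all the socles, which lie at the vertices $(z_j,i+2)$. For $j<s$ the kernel is one-dimensional at $(z_j+1,i+1)$, and both arrows leaving that vertex act nontrivially on it. The kernel is nonzero at $(z_1-1,i+1)$ exactly when $a=z_1>1$, and at $(z_s+1,i+1)$ exactly when $b=z_s<N$. In these cases it is one-dimensional there and maps onto the adjacent socle. So the kernel is $W_{i+1}(\mu_iJ)$.

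(b) Put $H=H_{u-1}$ and $W=W_{u-1}(J)$. The Coxeter transformation of $H$ is the product of the simple reflections at the sinks, followed by the product of those at the sources. The first product sends the indicator vector of $J$ to that of $\mu_{u-1}J$, and the second sends this to the indicator vector of $\mu_u\mu_{u-1}J$. The result is positive. By \cite{BGP} (see also \cite[Chapter VII]{ASS}), $W$ is a nonprojective $H$-module and $\tau_HW\cong W_{u-1}(\mu_u\mu_{u-1}J)$.

As a right module, $Z$ is the direct sum of $H$ and a projective-injective module. Hence $\pd_ZW=1$ and $\Ext^1_Z(W,Z)\cong\Ext^1_H(W,H)$. Now $\tau_ZW\cong\tau_HW$ by Lemma \ref{standard}(c).
\end{proof}

For $1\leq x\leq N$ and $0\leq k\leq N$, put
\[
J(x,k)=\big[\max(x-k,\;k+1-x),\ \min(x+k,\;2N+1-x-k)\big].
\]
As $k$ grows, the two endpoints move away from $x$, are reflected at $1$ and $N$, and meet again at $\bar x$. More precisely,
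\begin{equation}
\label{ends}
\begin{aligned}
J(x,0)&=\{x\},& J(x,1)&=[x-1,x+1]\cap[1,N],\\
J(x,N)&=\{\bar x\},& J(x,N-1)&=[\bar x-1,\bar x+1]\cap[1,N].
\end{aligned}
\end{equation}

\begin{lemma}
\label{billiard}
Let $k\leq N-1$ and let $x+k$ have type $i$. Then $J(x,k)$ contains an integer of type $i$, and $\mu_iJ(x,k)=J(x,k+1)$.
\end{lemma}

\begin{proof}
The integers $x-k$ and $x+k$ have type $i$, while $k+1-x$ and $2N+1-x-k$ do not. Each candidate for the left endpoint is at most each candidate for the right endpoint. If $x-k$ or $x+k$ is an endpoint, the first claim follows. Otherwise the interval has $2(N-k)+1\geq 3$ elements, and the claim follows again.

If $x-k\geq 1$, then $\mu_i$ moves the left endpoint from $x-k$ to $\max(x-k-1,1)$. If $x-k\leq 0$, it moves the left endpoint from $k+1-x$ to $k+2-x$. In both cases the result is $\max(x-k-1,k+2-x)$. The right endpoint is handled symmetrically.
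\end{proof}

\begin{proposition}
\label{core}
The algebra $Z$ is $u$-stretchable and has global dimension $u$. For every simple injective module $S$, the module $\om^uS$ is nonzero and semisimple.
\end{proposition}

\begin{proof}
By Lemma \ref{modules}(a) and (\ref{ends}), an indecomposable injective module is either projective or one of
\[
S(x,0)=W_0(J(x,0))\qquad\text{and}\qquad I(y,1)=W_0(J(y,1)).
\]
Likewise an indecomposable projective module is either injective or one of the modules $P(z,u-1)$ and $S(z,u)$. Lemmas \ref{omegatau}(a) and \ref{billiard} give
\[
\om^iS(x,0)\cong W_i(J(x,i)),\qquad \om^iI(y,1)\cong W_i(J(y,i+1))\qquad(0\leq i<u).
\]
These modules are indecomposable. Since $u+1=N-1$, Lemma \ref{billiard} shows that Lemma \ref{omegatau}(b) applies to both of them when $i=u-1$. With (\ref{ends}) we get
\begin{align*}
\tau_uS(x,0)&\cong W_{u-1}(J(x,N-1))=P(\bar x,u-1),\\
\tau_uI(y,1)&\cong W_{u-1}(J(y,N))=S(\bar y,u).
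\end{align*}
Here $x\mapsto\bar x$ matches the vertices of level $0$ with those of level $u-1$, and the vertices of level $1$ with those of level $u$. In particular, the injective modules above are nonprojective and the projective ones are noninjective.

By duality, $\tau_u^-P(\bar x,u-1)\cong S(x,0)$ and $\tau_u^-S(\bar y,u)\cong I(y,1)$, and the intermediate cosyzygies are indecomposable. So $\add(Z\oplus DZ)$ is $u$-cluster tilting by Proposition \ref{criterion}. The modules $P(\bar x,u-1)$ and $I(y,1)$ are not simple, so $Z$ is $u$-stretchable.

Finally, $\om^{u-1}S(x,0)$ is a nonprojective $H_{u-1}$-module. Its syzygy is nonzero and lies at level $u$, so it is semisimple. Together with Lemma \ref{modules}(c), this gives $\gldim Z=u$.
\end{proof}

\subsection{Proof of Theorem 2}

It remains to choose the parameters.

\begin{mainthm}{2}
Let $1\leq n\leq d<\infty$. Over every field there is a connected representation-directed algebra $\La$ with $\rad^3\La=0$ which has global dimension $d$ and an $n$-cluster tilting subcategory.
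\end{mainthm}

\begin{proof}
Let $u$ be the integer with $1\leq u\leq n$ and $u\equiv-d\pmod n$. Put
\[
\La=Z_u^1[d-n,\;n-u].
\]
This algebra is connected, and $\rad^3\La=0$ by Lemma \ref{modules}(a). Both $d-n$ and $n-u$ are nonnegative and congruent to $-u$ modulo $n$. By Proposition \ref{core} and Theorem 1, the algebra $\La$ is representation-directed, has an $n$-cluster tilting subcategory, and has global dimension $(d-n)+u+(n-u)=d$.
\end{proof}

By Theorem 1(a), this algebra has no $n'$-cluster tilting subcategory with $n'>n$. So the examples do not arise from a larger value of $n$.

\begin{example}
Let $n=4$ and $d=5$. To our knowledge this is the smallest pair for which no algebra was known. Here $u=3$, and $\La=Z_3^1[1,1]$ has the quiver
\[
\begin{tikzpicture}[xscale=1.7,yscale=0.55]
\foreach \x in {1,3,5} {
\node (s\x) at (-1,\x) {$\circ$};
\node (a\x) at (0,\x) {$(\x,0)$};
\node (c\x) at (2,\x) {$(\x,2)$};
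\draw[->] (s\x) -- (a\x);}
\foreach \x in {2,4} {
\node (b\x) at (1,\x) {$(\x,1)$};
\node (d\x) at (3,\x) {$(\x,3)$};
\node (t\x) at (4,\x) {$\circ$};
\draw[->] (d\x) -- (t\x);}
\foreach \x/\y in {1/2,3/2,3/4,5/4} {
\draw[->] (a\x) -- (b\y);
\draw[->] (b\y) -- (c\x);
\draw[->] (c\x) -- (d\y);}
\end{tikzpicture}
\]
The $4$-cluster tilting subcategory is $\add(\La\oplus D\La)$. The successive syzygies of the simple injective module $S$ in the middle row are
\[
S(3,0),\quad W_1([2,4]),\quad W_2([1,5]),\quad S(2,3)\oplus S(4,3),
\]
followed by the sum of the two simple projective modules. Thus $\pd S=5$, while $\tau_4S=\tau W_2([1,5])=P(3,2)$ is projective. Note that $\om^4S$ is the first decomposable syzygy, which Proposition \ref{criterion} allows.
\end{example}

\section{Acyclic Nakayama algebras}

In this section $n$ is even. Let $\La$ be an acyclic Nakayama algebra, that is, a quotient of the path algebra of
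\[
0\to 1\to\cdots\to m-1
\]
by an admissible ideal, where $m\geq 2$. Such an algebra is representation-directed.

\subsection{Syzygies}

Let $f(a)$ be $a$ plus the length of $P(a)$, and put $f(m)=m$. The use of this map to compute syzygies goes back to Gustafson \cite{Gus}. It is nondecreasing, $f(m-1)=m$, and $f(a)\geq a+2$ for $a\leq m-2$. The indecomposable modules are the uniserial modules $U(a,b)$ with composition factors $S(a),\dots,S(b-1)$, where $a<b\leq f(a)$. We have $P(a)=U(a,f(a))$. For $b<f(a)$ we have
\[
\om U(a,b)\cong U(b,f(a))\qquad\text{and}\qquad\tau U(a,b)\cong U(a+1,b+1),
\]
see \cite[Chapter V]{ASS}. The \textit{sequence of} $X=U(a_0,a_1)$ is defined by $a_{s+2}=f(a_s)$. It is nondecreasing, and $\om^sX\cong U(a_s,a_{s+1})$ for $s\leq\pd X$.

Consider the two sets
\begin{align*}
F&=\{c\in[0,m-2]\mid f(c)=f(c+1)\}=\{c_1<\dots<c_t\},\\
G&=[1,m]\setminus f([0,m-1])=\{b_1<\dots<b_t\}.
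\end{align*}
They have the same size, because $f$ takes $m-|F|$ values on $[0,m-1]$. The indecomposable noninjective projective modules are the $P(c_i+1)=\rad P(c_i)$. The indecomposable nonprojective injective modules are the $I_i=U(g(b_i),b_i)$, where $g(b)$ is the least $a$ with $f(a)\geq b$. Note that $I_1=U(0,1)$.

\begin{lemma}
\label{sequence}
Let $X$ be indecomposable nonprojective, with sequence $(a_s)$ and projective dimension $r$.
\begin{itemize}
\item[(a)] $a_{r-1}\in F$.
\item[(b)] Suppose that $X$ lies in an $n$-cluster tilting subcategory. Then $r\geq n$ and $\tn X\cong U(a_{n-1}+1,a_n+1)$. Moreover $f(a_s)<f(x)$ whenever $s\leq n-2$ and $a_s<x\leq m$.
\item[(c)] If in addition $\tn X$ is projective, then $a_{n-1}\in F$ and $a_{n+1}=a_n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\om^rX$ is projective and nonzero, we have $a_{r-1}<a_r<a_{r+1}\leq m$ and $f(a_{r-1})=a_{r+1}=f(a_r)$.

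(b) We have $\Ext^r_\La(X,\La)\neq 0$, so $r\geq n$, and the formula for $\tn X$ follows. It remains to show that $a_s\notin F$ for $s\leq n-2$. Suppose that $a_s\in F$. Then $\om^{s+1}X$ is a nonzero submodule of $\rad P(a_s)=P(a_s+1)$. The inclusion into $P(a_s+1)$ does not extend to the projective cover $P(a_s)$ of $\om^sX$, because $\Hom_\La(P(a_s),P(a_s+1))=0$. So $\Ext^{s+1}_\La(X,\La)\neq 0$ with $s+1<n$, a contradiction.

(c) We have $a_n+1=f(a_{n-1}+1)\geq f(a_{n-1})=a_{n+1}>a_n$, which forces equality.
\end{proof}

The next lemma is where we use that $n$ is even.

\begin{lemma}
\label{count}
Suppose that $\La$ has an $n$-cluster tilting subcategory and that $\tn I_i\cong P(c_j+1)$. Let $(a_s)$ be the sequence of $I_i$. Then $j\geq i$. If $j=i$, then no element of $G$ lies strictly between $a_{2s}$ and $a_{2s+1}$ for $1\leq s\leq n/2$.
\end{lemma}

\begin{proof}
Write $\gamma(x)=|F\cap[0,x)|$. The interval $[1,b_i]$ consists of $i$ elements of $G$ and of the values of $f$ on $[0,a_0-1]$. Since $a_0-1\notin F$, there are $a_0-\gamma(a_0)$ such values. Hence
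\[
a_1-a_0=i-\gamma(a_0).
\]
In the same way, counting the integers in $(f(x),f(y)]$ for $x\leq y\leq m-1$ gives
\[
f(y)-f(x)=(y-x)-|F\cap[x,y)|+|G\cap(f(x),f(y))|.
\]
Apply this to $(x,y)=(a_0,a_1),(a_2,a_3),\dots,(a_{n-2},a_{n-1})$. The intervals $[x,y)$ are disjoint and lie in $[a_0,a_{n-1})$. Adding up, we obtain
\[
a_{n+1}-a_n\geq i-\gamma(a_{n-1})+\beta,\qquad\text{where}\quad\beta=\sum_{s=1}^{n/2}|G\cap(a_{2s},a_{2s+1})|.
\]
By Lemma \ref{sequence} the left hand side is $1$, and $a_{n-1}=c_j$. So $\gamma(a_{n-1})=j-1$ and $j\geq i+\beta$.
\end{proof}

\subsection{Global dimension less than $2n$}

We first determine the $\tn$-orbits, and then deduce the parity of the global dimension.

\begin{proposition}
\label{onestep}
Suppose that $\La$ has an $n$-cluster tilting subcategory $\cC$ and that $\gldim\La<2n$. Then $\tn I_i\cong P(c_i+1)$ for all $i$, and $\cC=\add(\La\oplus D\La)$.
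\end{proposition}

\begin{proof}
The second claim follows from the first by Proposition \ref{criterion}. We prove the first by induction on $i$. By Proposition \ref{criterion}, we have $P(c_i+1)\cong\tn^jI_k$ for some $k$ and some $j\geq 1$. For $k<i$ the orbit of $I_k$ ends at $P(c_k+1)$ by induction, so $k\geq i$. If $j=1$, then Lemma \ref{count} gives $i\geq k$ and we are done.

Assume that $j\geq 2$. Let $(a_s)$ be the sequence of $I_k$, and let $(a'_s)$ be the sequence of the nonprojective module $\tn I_k$. We claim that
\begin{equation}
\label{noF}
F\cap[a_{n-1},a'_{n-1})=\varnothing.
\end{equation}
The module $\tn^2I_k$ has top $S(a'_{n-1}+1)$, and each further application of $\tn$ moves the top to a larger vertex. So $c_i\geq a'_{n-1}$. If $i>1$, then $c_{i-1}=f^{n/2-1}(b_{i-1})$ by induction and Lemma \ref{sequence}(b), while $a_{n-1}=f^{n/2-1}(b_k)$. We have $b_{i-1}<b_k$. By Lemma \ref{sequence}(b) for $I_{i-1}$, this strict inequality survives each of the $n/2-1$ applications of $f$. Thus $c_{i-1}<a_{n-1}$, and (\ref{noF}) follows.

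Next we show that $a_{n-1+s}<a'_s$ for $0\leq s\leq n-1$. This holds for $s=0,1$, since $a'_0=a_{n-1}+1$ and $a'_1=a_n+1$. If it holds for some $s\leq n-3$, then $a_{n-1+s}\notin F$ by (\ref{noF}). Therefore
\[
a_{n+1+s}=f(a_{n-1+s})<f(a_{n-1+s}+1)\leq f(a'_s)=a'_{s+2},
\]
and it holds for $s+2$.

By (\ref{noF}) we conclude that none of $a_{n-1},\dots,a_{2n-2}$ lies in $F$. But $r=\pd I_k$ satisfies $n\leq r\leq 2n-1$, and $a_{r-1}\in F$ by Lemma \ref{sequence}(a). This contradiction shows that $j=1$.
\end{proof}

\begin{proposition}
\label{parity}
Under the hypotheses of Proposition \ref{onestep}, the global dimension of $\La$ is even.
\end{proposition}

\begin{proof}
Let $T=\{0,f(0),f^2(0),\dots\}$. We show by induction that $g(b_i)\in T$ for all $i$. We have $g(b_1)=0$. Suppose that $i<t$ and $g(b_i)\in T$. Let $(a_s)$ be the sequence of $I_i$, so that $a_s\in T$ for even $s$. By Proposition \ref{onestep} we have $a_{n-1}=c_i$ and $a_{n+1}=f(c_i)$.

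Since $c_i+1\leq c_{i+1}\leq m-2$, we have $f(c_i)=f(c_i+1)\geq c_i+3$. The interval $[1,f(c_i)]$ contains exactly $c_i+2-i$ values of $f$, so it contains at least $i+1$ elements of $G$. Hence $a_1<b_{i+1}\leq a_{n+1}$. The integers $a_2,\dots,a_{n+1}$ are values of $f$ and so differ from $b_{i+1}$. By Lemma \ref{count}, it follows that
\[
a_{2s+1}<b_{i+1}<a_{2s+2}=f(a_{2s})\qquad\text{for some }0\leq s<n/2.
\]
We claim that $f(a_{2h}-1)\leq a_{2h+1}$ for $0\leq h\leq s$, where $f(-1)=0$. For $h=0$ this holds because $a_0=g(a_1)$. Suppose it holds for some $h<s$. Then any integer strictly between $a_{2h+1}$ and $a_{2h+2}=f(a_{2h})$ belongs to $G$ and lies strictly between $b_i$ and $b_{i+1}$. There is no such integer. So $a_{2h+2}-1=a_{2h+1}$ and $f(a_{2h+2}-1)=a_{2h+3}$, which proves the claim. Taking $h=s$ gives $g(b_{i+1})=a_{2s}\in T$, and the induction is complete.

Now let $(a_s)$ be the sequence of an arbitrary $I_i$. The element $c_i=a_{n-1}$ lies strictly between $a_{n-2}$ and $a_n=f(a_{n-2})$, which are consecutive elements of $T$. As this holds for all $i$, we get $F\cap T=\varnothing$. If $r=\pd I_i$, then $a_{r-1}\in F$ by Lemma \ref{sequence}(a). So $a_{r-1}\notin T$, which means that $r$ is even. The global dimension is the largest of the numbers $\pd I_i$, and hence it is even.
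\end{proof}

\subsection{Proof of Theorem 3}

For $m\geq 3$, let $R_m$ be the acyclic Nakayama algebra with $m$ vertices in which the relations are the paths of length three. Write $X_{a+b}=U(a,b)$ when $b-a\in\{1,2\}$. The indecomposable $R_m$-modules of length at most two are then $X_1,\dots,X_{2m-1}$, and those of length three are projective-injective. The modules $X_1$ and $X_2$ are injective, $X_{2m-2}$ and $X_{2m-1}$ are projective, and $X_e$ is simple exactly when $e$ is odd. We have
\begin{equation}
\label{Rm}
\begin{gathered}
\om X_e\cong X_{e+3}\quad(e\leq 2m-4),\qquad\om X_{2m-3}\cong X_{2m-1},\\
\tau X_e\cong X_{e+2}\quad(e\leq 2m-3).
\end{gathered}
\end{equation}
Under the isomorphism $R_m^{\mathrm{op}}\cong R_m$, the duality $D$ exchanges $X_e$ and $X_{2m-e}$. Each $R_m[p,q]$ is again an acyclic Nakayama algebra.

\begin{mainthm}{3}
Let $n$ be even and $d\geq 1$. The following are equivalent.
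\begin{itemize}
\item[(i)] Some acyclic Nakayama algebra of global dimension $d$ has an $n$-cluster tilting subcategory.
\item[(ii)] $d\geq n$, and $d$ is even or $d>2n$.
\end{itemize}
If $\La$ is as in \textup{(i)} and $d<2n$, then its $n$-cluster tilting subcategory is $\add(\La\oplus D\La)$.
\end{mainthm}

\begin{proof}
That (i) implies (ii) follows from Lemma \ref{sequence}(b) and Proposition \ref{parity}. The last assertion is Proposition \ref{onestep}. We now assume (ii) and distinguish two cases.

Case 1: $d$ is even. Choose $u$ with $1\leq u\leq n$ and $u\equiv-d\pmod n$. Then $u$ is even, and we put $m=\frac{3u}{2}+1$. By (\ref{Rm}),
\[
\tau_uX_1\cong X_{2m-2},\qquad\tau_uX_2\cong X_{2m-1},\qquad\om^uX_1\cong\om^uX_2\cong X_{2m-1}.
\]
Together with their duals and Proposition \ref{criterion}, these formulas show that $R_m$ is $u$-stretchable and satisfies the hypothesis of Theorem 1(b). So $R_m[d-n,n-u]$ is as required in (i).

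Case 2: $d$ is odd and $d>2n$. Let $k$ be the remainder of $d$ modulo $n$. Then $k$ is odd and $1\leq k\leq n-1$. Define $m$ by $2m=6n-3k+1$, and put $p=d-2n$ and $\La=R_m[p,k]$. Note that $p\geq k$ and $p\equiv k\pmod n$. Let $v$ and $w$ be the source and the sink of the quiver of $R_m$, so that $S(v)=X_1$ and $S(w)=X_{2m-1}$. From (\ref{Rm}) and Lemma \ref{glue} we compute
\[
\begin{array}{c|c|c}
X&\om^{n-1}X&\tn X\\ \hline
S(v_{-k})&X_{3n-3k-2}&X_{3n-3k}\\
X_{3n-3k}&X_{2m-4}&X_{2m-2}\\
X_2&X_{3n-1}&X_{3n+1}\\
X_{3n+1}&S(w_{k-1})&S(w_k)
\end{array}
\]
In the last row we have used that $\om^{n-1-k}X_{3n+1}\cong X_{2m-3}$. Hence $\tn$ sends each term to the next one in the two sequences
\begin{gather*}
S(v_{-p}),\ S(v_{-p+n}),\ \dots,\ S(v_{-k}),\ X_{3n-3k},\ X_{2m-2},\\
X_2,\ X_{3n+1},\ S(w_k).
\end{gather*}
Their first terms are the two indecomposable nonprojective injective $\La$-modules, and their last terms are the two indecomposable noninjective projective $\La$-modules.

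The table is valid over $R_m[p',q']$ for all $p',q'\geq k$, so we may dualize it. Since $2m-(3n-3k)=3n+1$, the dual table says that $\tno$ reverses each of its four rows. Also $\tno S(v_{-i})\cong S(v_{-i-n})$ for $i+n\leq p$, by Lemma \ref{glue}(d). Nonzero syzygies and cosyzygies of indecomposable modules over a Nakayama algebra are indecomposable. By Proposition \ref{criterion}, the two sequences and the projective-injective modules generate an $n$-cluster tilting subcategory.

Finally, $\om^{2n-k-1}X_2\cong X_{2m-2}$ and $\om^{2n-k-1}X_1\cong X_{2m-3}$. Therefore $\pd X_2=2n-k-1$ and
\[
\pd S(v_{-p})=p+(2n-k-1)+1+k=d,
\]
so $\gldim\La=d$.
\end{proof}

\begin{example}
Let $n=4$. Theorem 3 says that the global dimensions of acyclic Nakayama algebras with a $4$-cluster tilting subcategory are $4$, $6$ and all integers $d\geq 8$. For instance $R_4[2,2]$, whose indecomposable projective modules have lengths $2,2,3,3,2,2,2,1$, has global dimension $6$. The two missing values $5$ and $7$ are attained by the algebras $Z_3^1[1,1]$ and $Z_1^1[3,3]$ of Theorem 2.
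\end{example}

\begin{thebibliography}{Vas21}

\bibitem[ARS]{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1997.

\bibitem[ASS]{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.

\bibitem[BBK]{BBK}
S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory 5 (2002).

\bibitem[BGP]{BGP}
I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).

\bibitem[CIM]{CIM}
A.~Chan, O.~Iyama and R.~Marczinzik, \emph{Fractionally Calabi-Yau algebras and cluster tilting}, arXiv:2604.19582.

\bibitem[Gus]{Gus}
W.~H.~Gustafson, \emph{Global dimension in serial rings}, J. Algebra 97 (1985).

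\bibitem[IO]{IO}
O.~Iyama and S.~Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Iya]{Iya}
O.~Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007).

\bibitem[Jas]{Jas}
G.~Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016).

\bibitem[JK]{JK}
G.~Jasso and J.~K\"ulshammer, \emph{Higher Nakayama algebras I: Construction}, Adv. Math. 351 (2019).

\bibitem[MV]{MV}
R.~Mart\'{\i}nez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, in: Representation theory II, Lecture Notes in Math. 832, Springer, 1980.

\bibitem[Vas19]{Vas19}
L.~Vaso, \emph{$n$-cluster tilting subcategories of representation-directed algebras}, J. Pure Appl. Algebra 223 (2019).

\bibitem[Vas21]{Vas21}
L.~Vaso, \emph{Gluing of $n$-cluster tilting subcategories for representation-directed algebras}, Algebr. Represent. Theory 24 (2021), arXiv:1805.12180.

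\bibitem[Vas23]{Vas23}
L.~Vaso, \emph{$n$-cluster tilting subcategories for radical square zero algebras}, J. Pure Appl. Algebra 227 (2023).

\end{thebibliography}

\end{document}
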